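\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{quest}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\MAX}{MAX}
\newcommand{\m}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\zmi}{Z_{\rm min}}

\title{Topological types which determine the geometric genus}
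\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all topological types of normal complex surface singularities on which the geometric genus does not depend on the analytic structure. We also determine those on which Artin's multiplicity formula holds for every analytic structure. Both answers are given by one integer computed from the resolution graph, which may have cycles and curves of any genus. On every topological type, the geometric genus takes all values between the arithmetic genus and its maximum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the dual graph of a good resolution of a normal complex surface singularity. It encodes the topology of the germ, and in general it supports many analytic structures. N\'emethi and Okuma \cite{NO} asked which values the geometric genus $p_g$ takes on these structures, and they found the answer for one graph. The first case of their question has been studied since the work of Artin and Laufer.

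\begin{quest}\label{q:main}
For which graphs $\Gamma$ do all analytic structures have the same geometric genus?
\end{quest}

Let $\{E_v\}_{v\in\cI}$ be the exceptional curves, $K$ the canonical class and $\zmi$ the Artin cycle. For a cycle $l=\sum l_vE_v$ put $\chi(l)=-l(l+K)/2$. The fundamental genus and the arithmetic genus of $\Gamma$ are
\[
p_f=1-\chi(\zmi),\qquad p_a=1-\min_{l>0}\chi(l).
\]
Every analytic structure satisfies $p_f\le p_a\le p_g$ \cite{Wag}. We write $\MAX(\Gamma)$ for the largest value of $p_g$.

The classical examples for Question \ref{q:main} are the rational graphs \cite{Artin} and the minimally elliptic graphs \cite{La77}. On them one also has Artin's formula $\mult(X,o)=-\zmi^2$, provided that $\zmi^2\le-2$ in the elliptic case. Vanishing theorems, such as that of R\"ohr \cite{Rohr}, give further examples.

More is known when the link is a rational homology sphere. Nagy and N\'emethi proved that the generic structure has $p_g=p_a$ \cite{NN2}, and they computed $\MAX(\Gamma)$ for elliptic graphs \cite{NNell}. Nagy proved that the values of $p_g$ form an interval \cite{Nagy}. Lattice cohomology gives an upper bound $\Path(\Gamma)$ for $p_g$ \cite{Nlat,NS}. But this bound need not be attained \cite{NO}, so it does not tell us when the interval is a single point.

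Our answer uses the following integer. For cycles $l$ and $W>0$ set
\begin{equation}\label{eq:kappa}
\kappa(l,W)=\sum_{v\in\cI}W_v\,\max\{0,\,-(K+l+W)E_v\},\qquad
\kappa(l)=\min_{W>0}\kappa(l,W),
\end{equation}
and let $\kappa(\Gamma)=\kappa(\zmi)$. Since
\begin{equation}\label{eq:lower}
\kappa(l,W)\ge-(K+l+W)W=2\chi(W)-lW
\end{equation}
and the intersection form is negative definite, only finitely many $W$ have to be tested. In the next three theorems there is no restriction on $\Gamma$.

\begin{thm}\label{t:main}
The following conditions are equivalent:
\begin{enumerate}
\item all analytic structures supported by $\Gamma$ have the same geometric genus;
\item all of them satisfy $p_g=1-\chi(\zmi)$;
\item $\kappa(\Gamma)\ge1$, that is, every cycle $W>0$ has a component $E_v$ such that $(K+\zmi+W)E_v<0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:mult}
The formula $\mult(X,o)=-\zmi^2$ holds for all analytic structures supported by $\Gamma$ if and only if $\kappa(\Gamma)\ge2$.
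\end{thm}

In particular, if Artin's formula holds on the whole topological type, then $p_g$ is constant on it. The proof of Theorem \ref{t:main} uses the next result, which for rational homology spheres is contained in \cite{NN2,Nagy}.

\begin{thm}\label{t:values}
The geometric genera of the analytic structures supported by $\Gamma$ are exactly the integers $p$ with $p_a\le p\le\MAX(\Gamma)$.
\end{thm}

Among numerically Gorenstein graphs, which include all graphs with integral homology sphere link, the classical examples are the only ones.

\begin{cor}\label{c:gor}
A numerically Gorenstein graph has constant geometric genus if and only if it is rational or minimally elliptic.
\end{cor}

For rational homology spheres the answer can be read from the reduced lattice cohomology $\bH^0_{\rm red}$ of the canonical spin$^c$ structure. The definitions are recalled in Section \ref{s:proofs}.

\begin{cor}\label{c:qhs}
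If the link is a rational homology sphere, then the following conditions are equivalent:
\begin{enumerate}
\item the geometric genus is constant on $\Gamma$;
\item $\Path(\Gamma)=p_a$;
\item $\rank\bH^0_{\rm red}(\Gamma)\le1$.
\end{enumerate}
\end{cor}

\begin{rem}
(1) The theorems divide the topological types into three classes.
\[
\begin{array}{c|c|c}
\hline
\kappa(\Gamma)&\text{values of }p_g&\mult(X,o)=-\zmi^2\\
\hline
0&p_a,\ p_a+1,\ \dots,\ \MAX(\Gamma)\ \text{(at least two)}&\text{fails for some structure}\\
1&p_f&\text{fails for some structure}\\
\ge2&p_f&\text{holds for all structures}\\
\hline
\end{array}
\]

(2) By Corollary \ref{c:qhs} and Theorem \ref{t:values}, the value $p_a+1$ occurs whenever the path bound allows it. This fails for $p_a+2$: the graph of \cite{NO} has $p_a=2$, $\MAX(\Gamma)=3$ and $\Path(\Gamma)=4$.

(3) We do not obtain a formula for $\MAX(\Gamma)$ when $\kappa(\Gamma)=0$. Nor do we treat the versions of Question \ref{q:main} in which only Gorenstein structures, or only hypersurfaces, are allowed.

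(4) The proofs use two constructions. The first is a plumbing with a prescribed function or $2$-form. For functions such realization results are due to Winters \cite{Win} and Pichon \cite{Pi}. For forms we adapt the plumbing by which Popescu-Pampu \cite{PP} produced Gorenstein structures. The second construction reglues a neighbourhood of one point of the exceptional curve. We use it to remove exactly one cohomology class, and also to create a base point. The sufficiency of the conditions on $\kappa$ is the easier direction. It follows by passing to a minimal cycle, as in \cite{La72,CFHR}.
\end{rem}

\section{Preliminary}\label{s:pre}

We fix a connected negative definite graph $\Gamma$ without loops, with genera $g_v$. An \emph{analytic structure} on $\Gamma$ is a germ of a smooth complex surface $\tX$ along a compact simple normal crossing curve $E=\sum_vE_v$ with dual graph $\Gamma$. By Grauert's theorem \cite{Gr} it is a good resolution of a normal germ $(X,o)$. Cohomology on $\tX$ is taken over a small Stein representative of $X$. Thus $p_g=h^1(\cO_{\tX})$, and $H^2$ vanishes on coherent sheaves.

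Cycles are elements of $L=\bigoplus_v\Z E_v$. A divisor $D$ is \emph{anti-nef} if $DE_v\le0$ for all $v$. The smallest non-zero anti-nef cycle is $\zmi$, and $\zmi\ge E$. We have $(K+E_v)E_v=2g_v-2$, and $Z_K$ denotes the rational cycle numerically equivalent to $-K$. The support of $l$ is denoted by $|l|$. For $l>0$ put
\[
h^i(l)=h^i(\cO_l),\qquad \hh(l)=\dim H^0(\cO_{\tX})/H^0(\cO_{\tX}(-l))\ge1 .
\]
The number $h^1(l)$ is non-decreasing in $l$ and is at most $p_g$. The exact sequence $0\to\cO_{\tX}(-l)\to\cO_{\tX}\to\cO_l\to0$ gives
\begin{equation}\label{eq:basic}
p_g=\hh(l)-\chi(l)+h^1(\cO_{\tX}(-l)).
\end{equation}
Hence $p_g\ge p_a$. Since $H^0(\cO_{\tX}(-\zmi))$ is the maximal ideal $\m$ of $\cO_{X,o}$, we also get
\begin{equation}\label{eq:pf}
p_g=p_f+h^1(\cO_{\tX}(-\zmi)).
\end{equation}

We use two results of Laufer \cite{La72,La77}. First, $h^0(\zmi)=1$, so that $h^1(\zmi)=p_f$. Second,
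\begin{equation}\label{eq:van}
H^1(\cO_{\tX}(-B))=0\quad\text{if $K+B$ is anti-nef.}
\end{equation}
There are arbitrarily large such cycles $B$. We fix one with $B\ge\zmi$. Then $p_g=h^1(B)$ for every analytic structure on $\Gamma$. The sheaf $\cO_B$ has a filtration whose quotients are line bundles of fixed degrees on the curves $E_v$, so $\MAX(\Gamma)$ is finite.

For $W>0$ the dualizing sheaf of $W$ is $\omega_W=\Omega^2_{\tX}(W)/\Omega^2_{\tX}$. For duality on $W$, and for the semicontinuity and base change theorems, we refer to \cite{BHPV}.

\begin{lem}\label{l:mult}
One has $\mult(X,o)\ge-\zmi^2$, with equality if and only if $\cO_{\tX}(-\zmi)$ is generated by global sections.
\end{lem}

\begin{proof}
Take a sequence of blow-ups $\rho\colon X'\to\tX$ such that $\m\cO_{X'}=\cO_{X'}(-M)$ is invertible. Then $\mult(X,o)=-M^2$ by \cite{Wag}. The cycle $D=M-\rho^*\zmi$ is effective, and it is zero exactly when $\cO_{\tX}(-\zmi)$ is generated. Now use
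\[
-M^2=-\zmi^2-2D\,\rho^*\zmi-D^2
\]
and the fact that $\rho^*\zmi$ is anti-nef.
\end{proof}

Next we describe the regluing. Let $P\in E_v$ be a smooth point of $E$. Choose coordinates $(x,y)$ centred at $P$, defined for $|x|$ small and $|y|<3$, with $E=\{x=0\}$. Cover the germ $\tX$ by a neighbourhood $U$ of $E\setminus\{x=0,\,|y|\le1\}$ and a neighbourhood $V$ of the disc $\{x=0,\,|y|<2\}$. For integers $m\ne0$ and $r\ge0$, and for small $t\in\C$, put
\[
\phi_t(x,y)=\Bigl(x\,\bigl(1+t\,x^r/y\bigr)^{1/m},\ y\Bigr),
\]
using the principal branch of the root. This is an automorphism of the germ along the annulus $\{x=0,\,1<|y|<2\}$, and it is the identity on the annulus. It satisfies
\begin{equation}\label{eq:phi}
\phi_t^*(x^m)=x^m+t\,x^{m+r}/y,\qquad
\phi_t^*(x^j)\equiv x^j \bmod x^{j+r}\quad(j\ge1).
\end{equation}

Let $\tX_t$ be obtained by gluing $V$ to $U$ by means of $\phi_t$. A function or a form on $\tX_t$ is thus a pair $(s_U,s_V)$ with $\phi_t^*s_U=s_V$. The germs $\tX_t$ form a smooth family over a disc, with $\tX_0=\tX$, and the family contains the constant family of curves $E$. Hence every $\tX_t$ is an analytic structure on $\Gamma$. Every cycle $l>0$ defines a proper flat family of curves $l_t\subset\tX_t$. We call $\tX_t$ the \emph{regluing of type $(m,r)$ at $P$}.

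\section{No value of $p_g$ is missing}\label{s:values}

In this section we prove Theorem \ref{t:values}. The main point is that the type of the regluing can be chosen so that exactly one section is lost.

\begin{lem}\label{l:drop}
Let $Y>0$ be a cycle such that $h^1(Y-E_v)<h^1(Y)$ for all $E_v\le Y$, where $h^1(0)=0$. Assume that $H^0(\cO_Y)$ contains a non-zero nilpotent element. Then there is a regluing such that $h^1(Y_t)=h^1(Y)-1$ for all small $t\ne0$.
\end{lem}

\begin{proof}
The curve $Y$ has no embedded points, so some nilpotent section is non-zero at the general point of some $E_v$. Put $k=Y_v$. Let $m$ be the smallest vanishing order along $E_v$ of a nilpotent section, so that $1\le m\le k-1$. Every section of $\cO_Y$ is the sum of a locally constant section and a nilpotent one. Hence, in coordinates at a point $P\in E_v$ as above, each $s\in H^0(\cO_Y)$ has the form
\[
s=c+\sum_{j=m}^{k-1}s_j(y)\,x^j,\qquad c\in\C .
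\]
For general $P$, the linear form $s\mapsto s_m(0)$ is not zero.

Consider the exact sequence
\[
0\to\cM\to\cO_Y\to\cO_{Y-E_v}\to0,\qquad \cM=\cO_{E_v}(E_v-Y).
\]
The line bundle $\cM$ is generated near $P$ by $x^{k-1}$. By assumption, the map $\iota\colon H^1(\cM)\to H^1(\cO_Y)$ is not zero. Take a linear form $\lambda$ on $H^1(\cO_Y)$ with $\lambda\circ\iota\ne0$. By Serre duality, $\lambda\circ\iota$ is the residue pairing with a non-zero section $\eta$ of $\omega_{E_v}\otimes\cM^{-1}$. We require also that $\eta(P)\ne0$. Then, for any holomorphic function $a(y)$ with $a(0)\ne0$,
\begin{equation}\label{eq:class}
\text{the cocycle $a(y)\,x^{k-1}/y$ on $U\cap V$ has non-zero class in $H^1(\cO_Y)$.}
\end{equation}

Let $\tX_t$ be the regluing of type $(m,k-1-m)$ at $P$. By \eqref{eq:phi}, every $s\in H^0(\cO_Y)$ satisfies
\begin{equation}\label{eq:rankone}
\phi_t^*s\equiv s+t\,s_m(y)\,x^{k-1}/y \bmod x^k .
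\end{equation}
If $s_m(0)=0$, then the right hand side is holomorphic on $V$, so $s|_U$ extends to a section of $\cO_{Y_t}$. Therefore $h^0(Y_t)\ge h^0(Y)-1$.

By semicontinuity, $h^0(Y_t)$ has a constant value for small $t\ne0$, and this value is at most $h^0(Y)$. Suppose that it equals $h^0(Y)$. By the base change theorem, a section $s$ with $s_m(0)\ne0$ extends to a holomorphic family of sections $(s_U(t),s_V(t))$. Differentiate the identity $\phi_t^*s_U(t)=s_V(t)$ at $t=0$. By \eqref{eq:rankone} we obtain
\[
s_V'(0)-s_U'(0)=s_m(y)\,x^{k-1}/y\quad\text{in }\cO_Y(U\cap V),
\]
which contradicts \eqref{eq:class}. Hence $h^0(Y_t)=h^0(Y)-1$. The lemma follows, because $\chi(Y_t)=\chi(Y)$.
\end{proof}

\begin{lem}\label{l:reduced}
If $Y>0$ and $H^0(\cO_Y)$ has no non-zero nilpotent element, then $h^1(Y)\le p_a$.
\end{lem}

\begin{proof}
Let $c(l)$ be the number of connected components of $|l|$. The assumption gives $h^1(Y)=c(Y)-\chi(Y)$. Suppose that $l>0$, and that $E_w\not\le l$ meets $n$ connected components of $|l|$. Then $n\le lE_w$, and
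\[
c(l+E_w)=c(l)+1-n,\qquad \chi(l+E_w)=\chi(l)+1-g_w-lE_w .
\]
So $c-\chi$ does not decrease when $E_w$ is added. Adding to $Y$ all the missing curves, we reach a cycle $l$ with $c(l)=1$. Hence $h^1(Y)\le1-\chi(l)\le p_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:values}]
We know that $p_g\ge p_a\ge0$. It is enough to show that if a value $p>p_a$ occurs, then so does $p-1$.

Among the structures with $p_g=p$, choose one for which $\Sigma=\sum_{0<l\le B}h^1(l)$ is smallest. Let $Y\le B$ be a minimal positive cycle with $h^1(Y)=p$. By Lemma \ref{l:reduced} it satisfies the assumptions of Lemma \ref{l:drop}. Take the regluing given there, with $t\ne0$ small. Semicontinuity gives $h^1(l_t)\le h^1(l)$ for all $0<l\le B$, and the inequality is strict for $l=Y$. Thus $\Sigma$ decreases, and so $p_g(\tX_t)\ne p$. On the other hand,
\[
p-1=h^1(Y_t)\le p_g(\tX_t)=h^1(B_t)\le h^1(B)=p .
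\]
Hence $p_g(\tX_t)=p-1$.
\end{proof}

\section{Structures with a prescribed function or form}\label{s:plumb}

The next lemma treats functions ($\epsilon=0$) and $2$-forms ($\epsilon=1$) together.

\begin{lem}\label{l:plumb}
Let $\epsilon\in\{0,1\}$ and $N=\sum n_vE_v\in L$. Let $J\subset\cI$ be a set such that $n_v\ne0$ for $v\in J$, and put
\[
b_v=\bigl(\epsilon(K+E)-N\bigr)E_v .
\]
Then there are an analytic structure $\tX$ on $\Gamma$ and a meromorphic section $\sigma$ of $\cO_{\tX}(\epsilon(K+E)-N)$, defined near $\bigcup_{v\in J}E_v$, whose divisor is $\sum_{v\in J}b_vH_v$. Here $H_v$ is a disc transversal to $E_v$ at a smooth point $Q_v$ of $E$.

Moreover, at a smooth point $P$ of $E$ lying on $E_v$, $v\in J$, there are coordinates with $E_v=\{x=0\}$ in which
\begin{equation}\label{eq:normal}
\sigma=x^{n_v}y^{\beta}\Bigl(\frac{dx}{x}\wedge dy\Bigr)^{\epsilon}.
\end{equation}
Here $\beta=b_v$ if $P=Q_v$, and $\beta=0$ otherwise.
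\end{lem}

\begin{proof}
For each $v\in\cI$ take a smooth projective curve $C_v$ of genus $g_v$. Mark on it distinct points $Q_v$ and $P_{v,e}$, where $e$ runs over the edges at $v$. Let $w(e)$ be the other end of $e$. For $v\in J$ the line bundle
\[
\Bigl(\omega_{C_v}\bigl({\textstyle\sum_e}P_{v,e}\bigr)\Bigr)^{\otimes\epsilon}\otimes
\cO_{C_v}\bigl(-{\textstyle\sum_e}n_{w(e)}P_{v,e}-b_vQ_v\bigr)
\]
has degree $n_vE_v^2$. Since $n_v\ne0$ and ${\rm Pic}^0(C_v)$ is divisible, it is isomorphic to $\cN_v^{\otimes n_v}$ for some line bundle $\cN_v$ of degree $E_v^2$. For $v\notin J$ let $\cN_v$ be any line bundle of degree $E_v^2$.

For $v\in J$, this isomorphism is a meromorphic function (if $\epsilon=0$) or $2$-form (if $\epsilon=1$) on the total space of $\cN_v$, homogeneous of degree $n_v$ along the fibres. Call it $\sigma_v$. Let $y$ be a coordinate on $C_v$ at $P_{v,e}$, and let $x$ be a linear fibre coordinate. Then
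\[
\sigma_v=u(y)\,x^{n_v}y^{n_{w(e)}}\Bigl(\frac{dx}{x}\wedge\frac{dy}{y}\Bigr)^{\epsilon},\qquad u(0)\ne0 .
\]
Multiplying $x$ by an $n_v$-th root of $\pm u(y)$, we can make $u$ equal to $1$ or to $-1$, as we wish. If $\epsilon=0$ we take $u=1$. If $\epsilon=1$ and both ends of $e$ lie in $J$, we take opposite signs at the two ends. For $v\notin J$ we choose such coordinates $(x,y)$ arbitrarily.

Now plumb neighbourhoods of the zero sections, using at each edge the identification $(x,y)\mapsto(y,x)$. The result is an analytic structure on $\Gamma$. By the choice of coordinates the $\sigma_v$ agree on the overlaps. They define $\sigma$, and $H_v$ is the fibre of $\cN_v$ over $Q_v$. The same rescaling of $x$ gives \eqref{eq:normal}.
\end{proof}

\begin{cor}\label{c:kod}
If $p_a>p_f$, then some analytic structure on $\Gamma$ has $p_g>p_a$.
\end{cor}

\begin{proof}
Apply the lemma with $\epsilon=0$, $N=\zmi$ and $J=\cI$. All $b_v$ are non-negative. So we obtain a structure with a holomorphic function $f\in\m$ whose divisor has exceptional part $\zmi$.

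Let $l>0$ satisfy $1-\chi(l)=p_a$. If $l\le\zmi$, then $p_a\le h^1(l)\le h^1(\zmi)=p_f$, contrary to the assumption. Hence $f\notin H^0(\cO_{\tX}(-l))$, and so $\hh(l)\ge2$. Now \eqref{eq:basic} gives $p_g\ge p_a+1$.
\end{proof}

\section{The case of positive $\kappa$}\label{s:pos}

\begin{prop}\label{p:pos}
Let $l\in L$, and let $\tX$ be any analytic structure on $\Gamma$.
\begin{enumerate}
\item If $\kappa(l)\ge1$, then $H^1(\cO_{\tX}(-l))=0$.
\item If $\kappa(l)\ge2$, then $\cO_{\tX}(-l)$ is generated by global sections.
\end{enumerate}
\end{prop}

\begin{proof}
For $E_v\le W$, the kernel of $\cO_W(-l)\to\cO_{W-E_v}(-l)$ is the line bundle $\cM_v=\cO_{E_v}(E_v-W-l)$. Its degree is $2g_v-2-(K+l+W)E_v$.

(1) Suppose that $H^1(\cO_{\tX}(-l))\ne0$. By \eqref{eq:van} there is a cycle $W>0$ with $H^1(\cO_W(-l))\ne0$. Take a minimal one. Then $H^1(\cM_v)\ne0$ for every $E_v\le W$, hence $(K+l+W)E_v\ge0$. This means that $\kappa(l,W)=0$.

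(2) As $X$ is Stein, any base point $P$ lies on $E$. For such a point, $H^1(\m_P\cO_{\tX}(-l))\ne0$. Let $\cF_W$ be the image of $\m_P\cO_{\tX}(-l)$ in $\cO_W(-l)$. If $W\ge E$ and $K+l+W$ is anti-nef, then $H^1(\cF_W)\ne0$ by \eqref{eq:van}. Take a minimal cycle $W>0$ with $H^1(\cF_W)\ne0$.

For every $E_v\le W$, the kernel of the surjection $\cF_W\to\cF_{W-E_v}$ has non-zero $H^1$. This kernel is $\cM_v(-P)$ if $P\in E_v\setminus|W-E_v|$, and it is $\cM_v$ otherwise. The first case occurs for at most one $v$, and in it $W_v=1$ and $(K+l+W)E_v\ge-1$. In the second case $(K+l+W)E_v\ge0$. Hence $\kappa(l,W)\le1$.
\end{proof}

\section{The case $\kappa\le1$}\label{s:small}

We now show that Proposition \ref{p:pos} is optimal. The line bundle $\cO_{\tX}(-l)$ is determined by the surface, so it is the surface that has to be constructed.

\begin{prop}\label{p:small}
Let $l\ge E$.
\begin{enumerate}
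\item If $\kappa(l)=0$, then $H^1(\cO_{\tX}(-l))\ne0$ for some analytic structure on $\Gamma$.
\item If $\kappa(l)\le1$, then $\cO_{\tX}(-l)$ has a base point for some analytic structure on $\Gamma$.
\end{enumerate}
\end{prop}

The base point will be detected by a residue.

\begin{lem}\label{l:res}
Let $E_v\le W$, and let $(x,y)$ be coordinates at a smooth point $P\in E_v$ of $E$, with $E_v=\{x=0\}$. Let $\sigma$ be a section of $\omega_W(l)$ over $|W|\setminus\{P\}$. Assume that
\[
\sigma-c\,x^{-l_v}\,\frac{dx}{x}\wedge\frac{dy}{y}
\]
extends holomorphically across $P$ for some constant $c\ne0$. Then $P$ is a base point of $\cO_{\tX}(-l)$.
\end{lem}

\begin{proof}
Let $f\in H^0(\cO_{\tX}(-l))$, and write $f=x^{l_v}a(x,y)$ near $P$. Then $f\sigma$ is a section of $\omega_W$ over $|W|\setminus\{P\}$. Near $P$ it differs from a holomorphic section by
\[
\tau=c\,a(0,y)\,\frac{dx}{x}\wedge\frac{dy}{y}.
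\]
Thus $\tau$, regarded as a cocycle on a punctured neighbourhood of $P$, has zero class in $H^1(\omega_W)$.

This cocycle takes values in the subsheaf $\omega_{E_v}\subset\omega_W$, and its class in $H^1(\omega_{E_v})\cong\C$ is its residue $c\,a(0,0)$. The map $H^1(\omega_{E_v})\to H^1(\omega_W)$ is injective, because it is dual to the surjection $H^0(\cO_W)\to H^0(\cO_{E_v})$. Hence $a(0,0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Choose $W>0$ with $\kappa(l,W)=\kappa(l)$. Apply Lemma \ref{l:plumb} with
\[
\epsilon=1,\qquad N=E-l-W,\qquad J=\{v: W_v>0\}.
\]
This is allowed, since $n_v=1-l_v-W_v<0$ for $v\in J$. We obtain a structure $\tX$ and a meromorphic section $\sigma$ of $\Omega^2_{\tX}(l+W)$ near $|W|$, with $b_v=(K+l+W)E_v$.

\smallskip\noindent{\bf I. The case $\kappa(l)=1$.}
There is exactly one $v\in J$ with $b_v<0$, and it has $b_v=-1$ and $W_v=1$. So $\sigma$ is holomorphic away from $H_v$. By \eqref{eq:normal} it equals $x^{-l_v}\frac{dx}{x}\wedge\frac{dy}{y}$ near $Q_v$. By Lemma \ref{l:res}, $Q_v$ is a base point.

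\smallskip\noindent{\bf II. The case $\kappa(l)=0$.}
Now $b_v\ge0$ for all $v\in J$, so $\sigma$ is holomorphic and defines a non-zero section of $\omega_W(l)$. By duality $H^1(\cO_W(-l))\ne0$. This proves (1).

To prove (2), take $v\in J$ and a smooth point $P\ne Q_v$ of $E$ on $E_v$. Write $n=n_v$. By \eqref{eq:normal}, after rescaling the coordinates, we have $\sigma=\frac1n\,d(x^n)\wedge dy$ on a chart as in Section \ref{s:pre}. Let $\tX_t$ be the regluing of type $(n,W_v-1)$ at $P$, with $t\ne0$. Since $n+W_v-1=-l_v$, formula \eqref{eq:phi} gives
\[
\phi_t^*\sigma=\frac1n\,d\bigl(x^n+t\,x^{-l_v}/y\bigr)\wedge dy
=\sigma-\frac{t\,l_v}{n}\,x^{-l_v}\,\frac{dx}{x}\wedge\frac{dy}{y}.
\]
Hence $\sigma|_U$ extends meromorphically over the chart $V$ of $\tX_t$. The extension satisfies the assumption of Lemma \ref{l:res} with $c=-t\,l_v/n\ne0$. So $P$ is a base point of $\cO_{\tX_t}(-l)$.
\end{proof}

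\section{The graphs with constant geometric genus}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{eq:pf}, condition (2) says that $H^1(\cO_{\tX}(-\zmi))=0$ for every structure. This is equivalent to (3) by Propositions \ref{p:pos}(1) and \ref{p:small}(1). Clearly (2) implies (1). Assume (1). By Theorem \ref{t:values} the constant value is $p_a$. Then $p_a=p_f$ by Corollary \ref{c:kod}, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
Combine Lemma \ref{l:mult} with Propositions \ref{p:pos}(2) and \ref{p:small}(2) for $l=\zmi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gor}]
Rational and minimally elliptic graphs have constant geometric genus by \cite{Artin,La77}. Let $\Gamma$ be numerically Gorenstein and of neither kind. On the minimal resolution $Z_K$ is a non-zero anti-nef cycle, and $Z_K\ne\zmi$ by \cite{La77}. So some coefficient of $Z_K$ exceeds the corresponding coefficient of $\zmi$. These two coefficients do not change under blow-ups, so the same holds on $\Gamma$.

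Hence $W=\max\{Z_K,\zmi\}-\zmi$ is a positive cycle. The cycle $\zmi+W-Z_K$ is effective and has no component in common with $W$. Therefore $(K+\zmi+W)E_v\ge0$ for all $E_v\le W$, and $\kappa(\Gamma)=0$.
\end{proof}

Assume now that the link is a rational homology sphere, so that all $g_v$ vanish. Then
\begin{equation}\label{eq:steps}
\chi(l+E_v)=\chi(l)+1-lE_v,\qquad \chi(l-E_v)=\chi(l)+1+(K+l)E_v .
\end{equation}
The number $\Path(\Gamma)$ is the minimum of $\sum_k\max\{0,\chi(l^{(k)})-\chi(l^{(k+1)})\}$ over all sequences of cycles which start at $0$, increase by one curve at each step, and end at a positive cycle $\ge\lfloor Z_K\rfloor$. Let $S_n$ be the graph with vertex set $\{l\in L:\chi(l)\le n\}$, in which $l$ is joined to $l\pm E_v$. The rank of $\bH^0_{\rm red}(\Gamma)$ is the sum of the numbers $\#\pi_0(S_n)-1$ over the non-empty $S_n$. Every analytic structure satisfies
\begin{equation}\label{eq:bounds}
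p_g\le\Path(\Gamma),\qquad p_g\le\rank\bH^0_{\rm red}(\Gamma)-\min_{l\in L}\chi(l);
\end{equation}
see \cite[\S6.2]{Nlat}, and also \cite{NS,NO}.

\begin{proof}[Proof of Corollary \ref{c:qhs}]
We use Laufer's algorithm \cite{La72}. It starts from any $l\in L$ and adds a curve $E_v$ whenever $lE_v>0$. It stops at the smallest anti-nef cycle $\ge l$, which is $0$ or $\ge\zmi$. By \eqref{eq:steps}, $\chi$ does not increase on the way. In particular $\min_{l\in L}\chi(l)=\min\{0,1-p_a\}$.

If $p_a=0$, then $\Gamma$ is rational and (1) holds. If $p_a\ge1$, then by \eqref{eq:bounds} each of (2) and (3) gives $p_g\le p_a$. So each of them implies (1).

Assume (1), so that $\kappa(\Gamma)\ge1$ and $p_a=p_f$. By \eqref{eq:steps}, from any cycle $l>\zmi$ we can descend to $\zmi$, one curve at a time, without increasing $\chi$. Go from $0$ to some $E_v$, then to $\zmi$ by Laufer's algorithm, and then to a large cycle by reversing such a descent. For this sequence the sum which defines $\Path(\Gamma)$ is $1-\chi(\zmi)=p_a$. Together with \eqref{eq:bounds} this proves (2).

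The same moves join every vertex of $S_n$, inside $S_n$, to $0$ or to $\zmi$. If $n<0$, then $0\notin S_n$. If $n\ge1$, then $0$ is joined to $\zmi$ through $E_v$. So only $S_0$ can be disconnected, and it has at most two components. This proves (3).
\end{proof}

\begin{rem}
For any $\Gamma$, the condition $\kappa(\Gamma)\ge1$ can be tested by one computation sequence. Start with $l=B$. Replace $l$ by $l-E_v$ as long as there is a $v$ with $l-E_v\ge\zmi$ and $(K+l)E_v<0$. Then $\kappa(\Gamma)\ge1$ if and only if the sequence ends at $\zmi$.

Indeed, if it ends at $\zmi+W$ with $W>0$, then $\kappa(\zmi,W)=0$. Conversely, let $\kappa(\zmi,W)=0$ and put $Y=\zmi+W$. Write $Y-B=A-A'$, where $A,A'\ge0$ have no common component. Then $|A|\subset|W|$, so $(K+Y)A\ge0\ge(K+B)A$. This gives $A^2\ge AA'\ge0$, hence $A=0$ and $Y\le B$. The inequality $Y\le l$ survives each step: if $l_v=Y_v$ and $l-E_v\ge\zmi$, then $W_v>0$ and $(K+l)E_v\ge(K+Y)E_v\ge0$.
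\end{rem}

\begin{ex}
(1) For a rational graph, \eqref{eq:lower} gives $\kappa(\Gamma)\ge2$, and we recover Artin's results on $p_g$ and on the multiplicity.

(2) Let $\delta_v$ be the valency of $v$, and suppose that $-E_v^2\ge2g_v-1+2\delta_v$ for all $v$. Then $\zmi=E$. If $W_v$ is the largest coefficient of $W>0$, then
\[
(K+E+W)E_v\le2g_v-2+\delta_v+W_v(E_v^2+\delta_v)<0 .
\]
So graphs with constant geometric genus can have any shape and any genera.

(3) Let $g,d\ge1$. Suppose that the exceptional curve of the minimal resolution is an irreducible rational curve of self-intersection $-d$, whose singularities are $g$ ordinary cusps. In the minimal good resolution it becomes a curve $E_0$ with $E_0^2=-d-6g$, and each cusp contributes three curves, of self-intersections $-1$, $-2$ and $-3$. Let $W$ have coefficient $2$ on the $(-1)$-curves and $1$ on all other curves. Then $K+\zmi+W$ has degree $2g-2-d$ on $E_0$ and degree $0$ on the other curves.

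Hence $\kappa(\Gamma)=0$ for $d\le2g-2$, and $\kappa(\Gamma)\le1$ for $d=2g-1$. On the cuspidal curve, line bundles of degree $\ge2g-1$ are non-special, and those of degree $\ge2g$ are generated. It follows that $p_g$ is constant exactly for $d\ge2g-1$, and that the multiplicity always equals $d$ exactly for $d\ge2g$. The graph of \cite{NO} is the case $g=2$, $d=1$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second ed., Springer, 2004.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

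\bibitem{La72} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972), 597--608.

\bibitem{La77} H. B. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. \textbf{99} (1977), 1257--1295.

\bibitem{Nagy} J. Nagy, \emph{The possible values of geometric genera of normal surface singularities}, arXiv:1911.07300.

\bibitem{NN2} J. Nagy and A. N\'emethi, \emph{The Abel map for surface singularities II. Generic analytic structure}, Adv. Math. \textbf{371} (2020), 107268.

\bibitem{NNell} J. Nagy and A. N\'emethi, \emph{On the topology of elliptic singularities}, arXiv:1901.06224.

\bibitem{Nlat} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem{NO} A. N\'emethi and T. Okuma, \emph{Analytic singularities supported by a specific integral homology sphere link}, arXiv:1711.03384.

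\bibitem{NS} A. N\'emethi and B. Sigurdsson, \emph{The geometric genus of hypersurface singularities}, J. Eur. Math. Soc. \textbf{18} (2016), 825--851.

\bibitem{Pi} A. Pichon, \emph{Fibrations sur le cercle et surfaces complexes}, Ann. Inst. Fourier \textbf{51} (2001), 337--374.

\bibitem{PP} P. Popescu-Pampu, \emph{Numerically Gorenstein surface singularities are homeomorphic to Gorenstein ones}, Duke Math. J. \textbf{159} (2011), 539--559.

\bibitem{Rohr} A. R\"ohr, \emph{A vanishing theorem for line bundles on resolutions of surface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{65} (1995), 215--223.

\bibitem{Wag} P. Wagreich, \emph{Elliptic singularities of surfaces}, Amer. J. Math. \textbf{92} (1970), 419--454.

\bibitem{Win} G. B. Winters, \emph{On the existence of certain families of curves}, Amer. J. Math. \textbf{96} (1974), 215--228.

\end{thebibliography}

\end{document}
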